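\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb{R}^n}
\def\C{{\mathcal C}}
\def\D{{\mathcal D}}
\def\W{{\mathcal W}}
\def\N{{\mathcal N}}
\newcommand{\hb}{\mathcal{H}^\beta_\infty}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title{The Converse of the Capacitary John-Nirenberg Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we determine the structure of functions of bounded capacitary mean oscillation. For $0<\beta<n$ we prove that $BMO^\beta(\rn)$ is the sum of $L^\infty$ and the scale invariant Morrey-Sobolev space with $n-\beta$ integrable derivatives. We also characterize the dimension stable space $DS_\beta$ of Spector and Stolyarov by a maximal function and establish its duality with $BMO^\beta$. These results follow from a converse of the John-Nirenberg inequality, valid on arbitrary sets for every doubling capacity that satisfies a packing condition. The converse also yields capacitary versions of the Garnett-Jones distance formula and Wolff's extension theorem. Finally, we prove that for translation invariant capacities the packing condition is necessary for it.
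\end{abstract}

\maketitle

\section{Introduction}
\subsection{Main Results}

Let $\C$ be an outer capacity on $\rn$, that is, a monotone, countably subadditive, outer regular set function with $\C(\emptyset)=0$. Our cubes are bounded and half-open, with sides parallel to the axes, and $\ell(Q)$ is the side length of $Q$. We always assume that $0<\C(Q)<\infty$ for every cube. For $f:\rn\to\mathbb R$ put
\begin{equation}\label{bmo}
\|f\|_{BMO^\C}:=\sup_Q\inf_{c\in\mathbb R}\frac1{\C(Q)}\int_Q|f-c|\dd\C,
\end{equation}
where the supremum is over all cubes and $\int_S g\dd\C=\int_0^\infty\C(S\cap\{g>t\})\dd t$ is the Choquet integral. We impose no regularity on $f$. A property holds quasi everywhere (q.e.) if it holds outside a set of capacity zero. When $\C$ is the Hausdorff content $\hb$ we write $BMO^\beta$.

The spaces $BMO^\beta$ were introduced by Chen and Spector \cite{CS} as targets for critical Sobolev embeddings \cite{MS}. They proved that the inequality of John and Nirenberg \cite{JN} holds in these spaces, and Basak, Chen, Roychowdhury and Spector \cite{BCRS} extended it to doubling capacities with a packing property. Further work has treated sharp maximal functions \cite{CC}, pointwise multipliers \cite{XFCZ}, and capacitary Muckenhoupt weights \cite{HZZ}. The last of these papers is the closest to ours. It gives representations of Coifman-Rochberg type in terms of capacitary maximal functions.

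For Lebesgue measure, the John-Nirenberg inequality is followed by a structure theory: the duality with a Hardy space defined by maximal functions \cite{FS}, the atomic decomposition of that space \cite{Coifman,Latter}, Carleson's representation formula \cite{Carleson}, the Garnett-Jones formula for the distance to $L^\infty$ \cite{GJ}, and Wolff's extension theorem \cite[Chapter IV]{GR}. We establish such a theory for capacities. It has a feature with no counterpart in dimension $\beta=n$: modulo bounded functions, the condition \eqref{bmo} is a smoothness condition of order $n-\beta$.

To make this precise, let $0<s<n$ and define
\[
[u]_{s,Q}:=\begin{cases}\displaystyle\int_Q|D^su|\dd x,& s\in\mathbb N,\ u\in W^{s,1}_{loc},\\[3mm]
\displaystyle\int_{|h|<\ell(Q)}\int_Q\frac{|\Delta_h^mu(x)|}{|h|^{n+s}}\dd x\dd h,& s\notin\mathbb N,\ m=\lfloor s\rfloor+1,\end{cases}
\]
where $\Delta_h^m$ is the difference of order $m$. The scale invariant Morrey-Sobolev space $\W^s$ is given by the seminorm
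\[
\|u\|_{\W^s}:=\|u\|_{BMO}+\sup_Q\,\ell(Q)^{s-n}[u]_{s,Q}.
\]
Here $BMO$ is the classical space, and the first term rules out nonconstant polynomials.

\begin{thm}\label{structure}
Let $0<\beta<n$ and $s=n-\beta$. There is a constant $C=C(n,\beta)$ with the following properties.
\begin{itemize}
\item[(i)] For every $f\in BMO^\beta$ there is an $\hb$-quasicontinuous $u\in\W^s$ such that
\[
\|u\|_{\W^s}\le C\|f\|_{BMO^\beta}\quad\text{and}\quad |f-u|\le C\|f\|_{BMO^\beta}\ \text{ q.e.}
\]
\item[(ii)] Every $u\in\W^s$ agrees almost everywhere with a function $\tilde u$ such that $\|\tilde u\|_{BMO^\beta}\le C\|u\|_{\W^s}$.
\end{itemize}
Thus, for measurable functions identified almost everywhere,
\[
BMO^\beta=L^\infty+\W^{n-\beta}.
\]
\end{thm}
\noindent
If $f$ is required to be quasicontinuous, as in \cite{CS}, then the bounded part $f-u$ is quasicontinuous as well.

Our second result identifies the corresponding Hardy space. Following Spector and Stolyarov \cite{SS}, a $\beta$-atom is a measure $\alpha$ supported in a cube $Q$ with
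\[
\alpha(\rn)=0,\qquad|\alpha|(\rn)\le1,\qquad \N\alpha\le\ell(Q)^{-\beta},
\]
where
\[
\N\mu(x):=\sup_{t>0}t^{(n-\beta)/2}|e^{t\Delta}\mu(x)|.
\]
The space $DS_\beta$ consists of the weak-star limits of finite sums $\sum_i\lambda_i\alpha_i$ of $\beta$-atoms with $\sum_i|\lambda_i|$ bounded. Its norm is the infimum of $\limsup\sum_i|\lambda_i|$ over such approximations. It is shown in \cite{SS} that $\N\mu$ is $\hb$-integrable when $\mu\in DS_\beta$. We prove that this property characterizes $DS_\beta$. Write
\[
\|\mu\|_\beta:=\sup_{x,r}r^{-\beta}|\mu|(B(x,r)),
\]
and let $\D$ be the standard lattice of dyadic cubes.

\begin{thm}\label{hardy}
Let $0<\beta<n$. For finite signed measures $\mu$, the following quantities are comparable, with constants depending only on $n$ and $\beta$:
\begin{itemize}
\item[(i)] $\|\mu\|_{DS_\beta}$;
\item[(ii)] $|\mu|(\rn)+\int_{\rn}\N\mu\dd\hb$;
\item[(iii)] $\sup\{\int g\dd\mu:g\in C_c^\infty,\ \|g\|_{BMO^\beta}\le1\}$;
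\item[(iv)] the infimum of $\sum_{Q\in\D}\ell(Q)^\beta\|\mu_Q\|_\beta$ over all representations $\mu=\sum_{Q\in\D}\mu_Q$ with $\supp\mu_Q\subset\overline{3Q}$ and $\mu_Q(\rn)=0$.
\end{itemize}
The space $DS_\beta$ is the dual of the completion of $C_c^\infty$ in $BMO^\beta$. In turn, the closure in $DS_\beta$ of the test functions of mean zero has as its dual the measurable functions in $BMO^\beta$, taken modulo constants and equality almost everywhere.
\end{thm}
\noindent
By (iv), the weak-star limits in the definition of $DS_\beta$ can be replaced by absolutely convergent series, and the atoms can be chosen so that their total variations are Frostman measures.

Both theorems come from a result about general capacities. We call $\C$ doubling if, for some $D\ge2$,
\begin{equation}\label{doubling}
\C(3Q)\le D\,\C(Q)\quad\text{for all cubes }Q.
\end{equation}
The content induced by $\C$ is
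\[
H(S):=\inf\Big\{\sum_i\C(Q_i):S\subset\bigcup_iQ_i,\ Q_i\in\D\Big\},
\]
and $\C\le H$ by subadditivity. In \cite{BCRS} the packing assumption is characterized by the reverse inequality, and we take this as its meaning: for some $\kappa\ge1$,
\begin{equation}\label{P}
H(S)\le\kappa\,\C(S)\quad\text{for all bounded }S\subset\rn.\tag{P}
\end{equation}

Fix $\varphi\in C_c^\infty((-1,2)^n)$ with $0\le\varphi\le1$ and $\varphi=1$ on $[0,1]^n$. For $Q=x_Q+[0,\ell)^n$ put $\varphi_Q(x)=\varphi((x-x_Q)/\ell)$, so that $\chi_Q\le\varphi_Q\le\chi_{3Q}$. A \emph{$\Lambda$-Carleson sum} is a function
\begin{equation}\label{sum}
u=c+\sum_{Q\in\D,\ \ell(Q)\ge1}\e_Q\big(\varphi_Q-\varphi_Q(0)\big)+\sum_{Q\in\D,\ \ell(Q)<1}\e_Q\varphi_Q,
\end{equation}
where $c\in\mathbb R$ and the signs $\e_Q\in\{-1,0,1\}$ satisfy
\begin{equation}\label{carleson}
\sum_{Q\subset R}|\e_Q|\,\C(Q)\le\Lambda\,\C(R)\quad\text{for all }R\in\D.
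\end{equation}
Such sums converge q.e.\ and satisfy the John-Nirenberg inequality for elementary reasons (Lemma \ref{sums}). The next theorem says that, up to multiples and bounded errors, they are the only functions which do.

\begin{thm}\label{converse}
Suppose $\C$ satisfies \eqref{doubling} and \eqref{P}. There are positive constants $a,\Lambda,A_0$, depending only on $n,D,\kappa$, with the following property. Let $E\subset\rn$ be any set, let $f:E\to\mathbb R$ and $K\ge1$, and assume that for every cube $Q$ there is $c\in\mathbb R$ with
\begin{equation}\label{exp}
\int_{E\cap Q}e^{|f-c|}\dd\C\le K\,\C(Q).
\end{equation}
Then there is a $\Lambda$-Carleson sum $u$ such that
\[
|f-au|\le\log K+A_0\quad\text{q.e.\ on }E.
\]
\end{thm}

Since $a$ and $\Lambda$ do not depend on $K$ or $E$, we obtain the theorems of Garnett-Jones and Wolff for capacities.

\begin{cor}\label{distance}
Suppose $\C$ satisfies \eqref{doubling} and \eqref{P}. For $f:E\to\mathbb R$, let $\tau(f)$ be the infimum of those $\tau>0$ for which $f/\tau$ satisfies \eqref{exp} with some finite $K$. Then
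\[
\tau(f)\approx\inf\{\|g\|_{BMO^\C}:f-g\text{ is bounded on }E\},
\]
with constants depending only on $n,D,\kappa$. In particular, $f$ extends to a function in $BMO^\C$ if and only if $\tau(f)<\infty$. When $E=\rn$, the distance in $BMO^\C$ from $f$ to the bounded functions is comparable to $\tau(f)$.
\end{cor}

Our last result shows that the packing assumption cannot be removed.

\begin{thm}\label{necessity}
A translation invariant outer capacity has the property in Theorem \ref{converse}, for some constants $a,\Lambda,A_0$, if and only if it satisfies \eqref{P}.
\end{thm}

We construct $u$ by correcting it one generation at a time, an idea that Uchiyama \cite{Uchiyama} used for Lebesgue measure. The difficulty is to count the corrections, because the Choquet integral is not additive. We measure the error with the discontinuous function $e^t\chi_{\{t\ge0\}}$. Its jump keeps every level set of the integrand below the content of the ambient cube, and on such sets $H$ is exactly additive over the children. The total error then pays for all later corrections.

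After some examples, Section \ref{prelim} collects the facts we need about contents. Theorem \ref{converse} and Corollary \ref{distance} are proved in Section \ref{sec-converse}. Sections \ref{sec-structure}, \ref{sec-hardy} and \ref{sec-necessity} contain the proofs of Theorems \ref{structure}, \ref{hardy} and \ref{necessity}, respectively.

\subsection{Examples}

\begin{example}
Let $n\ge2$. By the Poincar\'e inequality, $\W^1$ consists of the functions with
\[
\int_Q|\nabla u|\dd x\le C\ell(Q)^{n-1}\quad\text{for all cubes }Q.
\]
Their exponential integrability is a standard tool in elliptic regularity theory \cite[Theorem 7.21]{GT}. By Theorem \ref{structure}, every function in $BMO^{n-1}$ is at bounded distance from one of them.
\end{example}

\begin{example}
For $n\ge2$, the estimates of \cite{MS}, the Poincar\'e inequality and scaling give $W^{1,n}(\rn)\subset BMO^\beta$ for every $\beta\in(0,n]$. Taking $\beta=1$, every $f\in W^{1,n}(\rn)$ is the sum of a bounded function and a function $u$ with $\int_Q|D^{n-1}u|\dd x\le C\|\nabla f\|_{L^n}\ell(Q)$ for all cubes $Q$.
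\end{example}

\begin{example}
Let $E$ be Ahlfors $\beta$-regular. On subsets of $E$ the content $\hb$ is comparable to Hausdorff measure, so the classical John-Nirenberg inequality on $E$ gives $\tau(f)<\infty$ for $f\in BMO(E)$. Hence every such $f$ extends to $BMO^\beta$. For planes, this is a converse to the restriction theorem of \cite{CS}. Extensions of Varopoulos type \cite{Varopoulos} from regular sets are constructed in \cite{MZ}. Theorem \ref{converse} allows a bounded error, but requires no regularity of $E$.
\end{example}

\begin{example}
The Riesz capacities $\operatorname{cap}_{\alpha,p}$, $1<p<n/\alpha$, are translation invariant. They do not satisfy \eqref{P}; see \cite[Section 1.2]{BCRS} and \cite[Theorem 5.3.2]{AH}. By Theorem \ref{necessity}, the conclusion of Theorem \ref{converse} fails for them. This statement concerns only the converse, and not the John-Nirenberg inequality itself.
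\end{example}

\section{Preliminaries}\label{prelim}

In this section $\C$ satisfies \eqref{doubling}. Let $\D_j$ be the dyadic cubes of side $2^{-j}$, called generation $j$. Two cubes $P,Q$ of the same generation are \emph{neighbors}, written $P\sim Q$, if $P\subset3Q$. Each cube has $3^n$ neighbors, including itself. If $P$ is a neighbor or the parent of $Q$, then $\C(P)\le D\C(Q)$. Also $H(Q)=\C(Q)$ for $Q\in\D$.

\begin{lemma}\label{content}
Let $Q\in\D$ and $S\subset\rn$, and let $Q'$ run over the children of $Q$.
\begin{itemize}
\item[(i)] $H(S\cap Q)=\min\{\C(Q),\sum_{Q'}H(S\cap Q')\}$.
\item[(ii)] If $g\ge0$ and $H(Q\cap\{g>0\})<\C(Q)$, then $\int_Qg\dd H=\sum_{Q'}\int_{Q'}g\dd H$.
\item[(iii)] If $H(S\cap P)\le\frac12\C(P)$ for all dyadic $P\subset Q$, then $H(S\cap Q)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
A dyadic cover of $S\cap Q$ either uses a cube containing $Q$, and then costs at least $\C(Q)$, or splits into covers of the sets $S\cap Q'$. This gives (i). Applying (i) to the sets $\{g>t\}$ gives (ii). For (iii), any cover of $S\cap Q$ by dyadic cubes $P_i\subset Q$ satisfies
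\[
H(S\cap Q)\le\sum_iH(S\cap P_i)\le\tfrac12\sum_i\C(P_i).
\]
Hence $H(S\cap Q)\le\frac12H(S\cap Q)<\infty$.
\end{proof}

The next lemma is the John-Nirenberg inequality of \cite{CS,BCRS}. We include a proof because we do not assume quasicontinuity.

\begin{lemma}\label{jn}
Suppose also that \eqref{P} holds. There are $c_0,C>0$ such that, if $\|f\|_{BMO^\C}\le1$, then for every cube $R$ there is $c\in\mathbb R$ with
\[
\int_Re^{c_0|f-c|}\dd H\le C\,\C(R).
\]
\end{lemma}

\begin{proof}
After dividing $f$ by $2\kappa$, every cube $Q$ has a constant $c_Q$ with
\[
H(Q\cap\{|f-c_Q|>t\})\le\C(Q)/t\quad\text{for all }t>0.
\]
If $Q'\subset Q$ and $\C(Q)\le M\C(Q')$, the sets $\{|f-c_Q|>3M\}$ and $\{|f-c_{Q'}|>3\}$ cannot cover $Q'$. Therefore
\begin{equation}\label{constants}
|c_Q-c_{Q'}|\le3M+3.
\end{equation}

Let $Q\in\D$ and $S=Q\cap\{|f-c_Q|>4\}$. Let $Q_i$ be the maximal dyadic subcubes of $Q$ with $H(S\cap Q_i)>\frac12\C(Q_i)$. They are proper subcubes, and they cover $S$ up to a null set by Lemma \ref{content}(iii). Applying Lemma \ref{content}(i) to their ancestors gives $\sum_iH(S\cap Q_i)\le H(S)$, so $\sum_i\C(Q_i)\le\frac12\C(Q)$. The parent $P$ of $Q_i$ is not covered by $S$ and $\{|f-c_P|>4\}$. Thus $|c_P-c_Q|\le8$, and $|c_{Q_i}-c_Q|\le3D+11$. By induction on $k\ge1$,
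\[
H(Q\cap\{|f-c_Q|>k(3D+11)\})\le2^{-k}\C(Q).
\]
This proves the lemma for dyadic cubes. A general cube $R$ is covered by at most $2^n$ dyadic cubes $Q$ with $Q\subset5R\subset9Q$, and \eqref{constants} allows us to take $c=c_{5R}$.
\end{proof}

The first series in \eqref{sum} converges locally uniformly with all derivatives. For each $j\in\mathbb Z$ we can therefore write
\begin{equation}\label{split}
u=u_j+\sum_{\ell(Q)<2^{-j}}\e_Q\varphi_Q,\qquad|D^iu_j|\le C_i2^{ij}\quad(i\ge1),
\end{equation}
with $u_j$ smooth. The following lemma does not use \eqref{P}.

\begin{lemma}\label{sums}
Let $u$ be a $\Lambda$-Carleson sum. Outside an $H$-null set, the series in \eqref{split} has only finitely many nonzero terms. The function $u$ is $H$-quasicontinuous, and for every cube $R$ there is $c\in\mathbb R$ with
\[
H(R\cap\{|u-c|>t\})\le Ce^{-t/C}\C(R),\qquad t>0,
\]
where $C=C(n,D,\Lambda)$. In particular $\|u\|_{BMO^\C}\le C^2$.
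\end{lemma}

\begin{proof}
Let $\mathcal S$ consist of all neighbors of cubes with nonzero sign. By \eqref{carleson},
\[
\sum_{P\in\mathcal S,\,P\subset R'}\C(P)\le\Lambda'\C(R')\quad\text{for }R'\in\D,\qquad\Lambda'=9^nD^2\Lambda+1.
\]
Fix $R'\in\D$. Let $g_k$ be the sum of $\C(P)$ over those $P\in\mathcal S$ which are contained in exactly $k$ members of $\mathcal S$ lying in $R'$, and let $T_k=\sum_{i\ge k}g_i$. Then $T_1\le\Lambda'\C(R')$ and $T_k\le\Lambda'g_k$, so $T_{k+1}\le(1-1/\Lambda')T_k$. The points which belong to at least $k$ members of $\mathcal S$ inside $R'$ therefore form a set of content at most $\Lambda'(1-1/\Lambda')^{k-1}\C(R')$.

Given $R$, choose $j$ with $\ell(R)\le2^{-j}<2\ell(R)$ and cover $R$ by at most $2^n$ cubes $R'\in\D_j$. The oscillation of $u_j$ on $R$ is bounded by a constant, and
\[
\sum_{\ell(Q)<2^{-j}}|\e_Q|\chi_{3Q}\le3^n\sum_{P\in\mathcal S,\ \ell(P)<2^{-j}}\chi_P.
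\]
This proves the finiteness and the estimate.

Finally, \eqref{carleson} lets us remove from the second series in \eqref{sum} a family of cubes with $\sum\C(Q)$ arbitrarily small, leaving finitely many in each unit cube. The interiors of the corresponding cubes $3Q$ form an open set of small content, and the restriction of $u$ to its complement is continuous.
\end{proof}

The capacity $\C=\hb$ satisfies \eqref{doubling} and \eqref{P}, and $\C(Q)$ is a constant multiple of $\ell(Q)^\beta$. In this case we use three known facts. First, the integral with respect to $H$ is countably sublinear \cite[Section 2]{CS}. Second, for lower semicontinuous $F\ge0$, Adams' duality \cite[p.~118]{Adams} gives
\begin{equation}\label{adams}
\int_{\rn}F\dd\hb\approx\sup\Big\{\int F\dd\sigma:\sigma\ge0,\ \|\sigma\|_\beta\le1\Big\}.
\end{equation}
Third, if $s=n-\beta$ is an integer and $0<s<n$, one has the inequality of Maz'ya and Adams \cite[Theorem B]{Adams}:
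\begin{equation}\label{mazya}
\int_{\rn}|v|\dd\hb\le C\int_{\rn}|D^sv|\dd x,\qquad v\in C_c^\infty.
\end{equation}

\section{A Converse John-Nirenberg Inequality for Outer Capacities}\label{sec-converse}

Let $f:E\to\mathbb R$ and $K'\ge1$, and suppose that every $Q\in\D$ has a constant $c_Q$ with
\begin{equation}\label{hyp}
\int_{E\cap3Q}e^{|f-c_Q|}\dd H\le K'\C(Q).
\end{equation}
Under the assumptions of Theorem \ref{converse} this holds with $K'=\kappa DK$. Define
\begin{gather*}
a=\log D,\qquad L=2\cdot3^na\|\nabla\varphi\|_\infty,\qquad B=L\sqrt n+3^na,\\
\eta=\frac1{8\cdot3^nD},\qquad A=\log K'+B+\tfrac12\log\frac2\eta,\qquad\Lambda=1+8\cdot3^nD.
\end{gather*}
Let $\psi(t)=e^t$ for $t\ge0$ and $\psi(t)=0$ for $t<0$. For a function $v$, a cube $Q\in\D$ and a sign $\theta=\pm1$, put
\[
\Phi^\theta(v,Q):=\int_{E\cap Q}\psi\big(\theta(f-v)-A\big)\dd H,\qquad\Phi:=\Phi^++\Phi^-.
\]
A smooth function $v$ is \emph{admissible at generation $j$} if
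\[
|\nabla v|\le L2^j\quad\text{and}\quad\Phi^\pm(v,Q)\le\tfrac12\C(Q)\ \text{ for all }Q\in\D_j.
\]
Since $\psi\ge1$ on $[0,\infty)$, such a function satisfies
\begin{equation}\label{unsaturated}
H\big(E\cap Q\cap\{\theta(f-v)\ge A\}\big)\le\tfrac12\C(Q),\qquad Q\in\D_j.
\end{equation}
By Lemma \ref{content}(ii), it follows that
\begin{equation}\label{additive}
\Phi(v,Q)=\sum_{Q'\text{ child of }Q}\Phi(v,Q'),\qquad Q\in\D_j.
\end{equation}

\begin{proposition}\label{construction}
Assume \eqref{hyp}, and let $v_{j_0}$ be admissible at generation $j_0$. There are signs $\e_Q\in\{-1,0,1\}$, vanishing for $\ell(Q)\ge2^{-j_0}$, with the following properties.
\begin{itemize}
\item[(1)] For $j>j_0$, the function $v_j:=v_{j-1}+a\sum_{Q\in\D_j}\e_Q\varphi_Q$ is admissible at generation $j$.
\item[(2)] If $Q\in\D_j$ and $\e_Q\ne0$, then $|f-v_{j-1}|\ge A$ somewhere on $E\cap Q$.
\item[(3)] The inequality \eqref{carleson} holds whenever $\ell(R)\le2^{-j_0}$.
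\end{itemize}
\end{proposition}

\begin{proof}
Suppose $v_{j-1}$ is admissible at generation $j-1$.

\emph{Step 1. A large error of one sign forces a small error of the other sign.} Let $Q\in\D_j$ satisfy
\begin{equation}\label{flag}
\Phi^\theta(v_{j-1},Q)>\tfrac12\C(Q).
\end{equation}
We claim that if $P\sim Q$ and $|w-v_{j-1}|\le3^na$, then
\begin{equation}\label{gap}
\Phi^{-\theta}(w,P)\le\eta\,\C(Q)<\tfrac12\C(P).
\end{equation}
On $3Q$, both $v_{j-1}$ and $w$ differ from the number $v_{j-1}(x_Q)$ by at most $B$. Put $\delta=\theta(c_Q-v_{j-1}(x_Q))$. Since $\psi(t)\le e^t$, the assumptions \eqref{hyp} and \eqref{flag} give
\[
\tfrac12<K'e^{B-A+\delta},\qquad\Phi^{-\theta}(w,P)\le K'e^{B-A-\delta}\C(Q).
\]
Eliminating $\delta$, we obtain $\Phi^{-\theta}(w,P)\le2(K'e^{B-A})^2\C(Q)=\eta\,\C(Q)$. The second inequality in \eqref{gap} holds because $\eta D<\frac12$.

\emph{Step 2. The correction.} Set $\e_Q=\theta$ if \eqref{flag} holds, and $\e_Q=0$ if it holds for neither sign. By \eqref{gap} with $w=v_{j-1}$, this is unambiguous, and neighbors never have opposite signs. Property (2) is clear. We also have $|v_j-v_{j-1}|\le3^na$ and
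\[
|\nabla v_j|\le L2^{j-1}+3^na\|\nabla\varphi\|_\infty2^j=L2^j.
\]
Fix $P\in\D_j$ and a sign $\theta$. Only the neighbors of $P$ contribute to $v_j-v_{j-1}$ on $P$. There are three cases.

(a) Suppose $\e_P=\theta$. Then $\theta(v_j-v_{j-1})\ge a$ on $P$. As $\psi$ is nondecreasing and $\psi(t-a)\le D^{-1}\psi(t)$,
\[
\Phi^\theta(v_j,P)\le D^{-1}\Phi^\theta(v_{j-1},P).
\]
The right side is at most $\frac12\C(P)$, by admissibility on the parent of $P$ and doubling. It is also at most $\Phi^\theta(v_{j-1},P)-\frac14\C(P)$, by \eqref{flag} and $D\ge2$.

(b) Suppose some $Q\sim P$ has $\e_Q=-\theta$. Then \eqref{gap} with $w=v_j$ gives $\Phi^\theta(v_j,P)\le\eta\,\C(Q)<\frac12\C(P)$.

(c) In the remaining case $\theta(v_j-v_{j-1})\ge0$ on $P$, and so $\Phi^\theta(v_j,P)\le\Phi^\theta(v_{j-1},P)\le\frac12\C(P)$.

This proves (1). Adding the estimates for the two signs, we also find
\begin{equation}\label{local}
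\Phi(v_j,P)+\tfrac14|\e_P|\C(P)\le\Phi(v_{j-1},P)+\eta\sum_{Q\sim P}|\e_Q|\C(Q).
\end{equation}

\emph{Step 3. The Carleson condition.} Let $R\in\D_k$ with $k\ge j_0$. For $j\ge k$, let $R_j$ be the cube obtained by adding to $R$ a collar of width $2^{-j}$. Thus $R_k=3R$, and $R_j$ is a union of cubes of generation $j$. For $j>k$, all neighbors of these cubes lie in $R_{j-1}$. Define
\[
S_j=\sum_{P\in\D_j,\ P\subset R_j}\Phi(v_j,P),\qquad N_j=\sum_{P\in\D_j,\ P\subset R_{j-1}}|\e_P|\C(P).
\]
By \eqref{additive},
\[
S_{j-1}=\sum_{P\in\D_j,\ P\subset R_{j-1}}\Phi(v_{j-1},P).
\]
For $P\subset R_j$ we use \eqref{local}. For $P\subset R_{j-1}\setminus R_j$ we use only $\frac14|\e_P|\C(P)\le\Phi(v_{j-1},P)$, which follows from \eqref{flag}. Summing gives
\[
S_j+\tfrac14N_j\le S_{j-1}+3^n\eta N_j\le S_{j-1}+\tfrac18N_j.
\]
Hence $N_j\le8(S_{j-1}-S_j)$, and
\[
\sum_{Q\subset R}|\e_Q|\C(Q)\le\C(R)+\sum_{j>k}N_j\le\C(R)+8S_k\le\Lambda\,\C(R).\qedhere
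\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
We may assume $H(E)>0$. For $N\ge1$ let $Q_N=[0,2^N)^n$ and $E_N=E\cap3Q_N$. The restriction of $f$ to $E_N$ satisfies \eqref{hyp}. For this restriction, the constant $c_{Q_N}$ is admissible at generation $-N$. Indeed, only neighbors $P$ of $Q_N$ meet $E_N$, and for them
\[
\Phi^\pm(c_{Q_N},P)\le e^{-A}K'D\,\C(P)\le\tfrac12\C(P).
\]
Proposition \ref{construction} yields signs $\e_Q^N$ and functions $v_j^N$.

There is a cube $Q\in\D_0$ such that $f$ is bounded on a subset of $E\cap Q$ of positive content. Since $v_0^N$ is $L$-Lipschitz and $\Phi^\pm(v_0^N,Q)\le\frac12\C(Q)$, the numbers $v_0^N(0)$ are bounded. Pass to a subsequence along which they converge to a limit $ac$ and each $\e_Q^N$ is eventually equal to a sign $\e_Q$. These signs satisfy \eqref{carleson}, so \eqref{sum} defines a $\Lambda$-Carleson sum $u$.

Generation $i\le0$ contributes at most $C2^i|x|$ to $v_0^N(x)-v_0^N(0)$. Consequently, for each $j\ge0$, we have $v_j^N\to au_j$ locally uniformly, with $u_j$ as in \eqref{split}. From \eqref{unsaturated} we obtain
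\begin{equation}\label{limit}
H\big(E\cap Q\cap\{\theta(f-au_j)>A+1\}\big)\le\tfrac12\C(Q),\qquad Q\in\D_j,\ j\ge0.
\end{equation}
Let $Z_J^\theta$ be the set of $x\in E$ such that $u_j(x)=u(x)$ for all $j\ge J$ and $\theta(f-au)(x)>A+1$. By \eqref{limit} and Lemma \ref{content}(iii), applied to each cube of $\D_J$, this set is null. By Lemma \ref{sums}, the sequence $u_j(x)$ is eventually equal to $u(x)$ for quasi every $x$. Thus $|f-au|\le A+1$ q.e.\ on $E$, and $A+1=\log K+A_0$ with $A_0=A_0(n,D,\kappa)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{distance}]
If $\tau>\tau(f)$, apply Theorem \ref{converse} to $f/\tau$ and put $g=\tau au$. After $g$ is changed on a null set, $f-g$ is bounded on $E$. Lemma \ref{sums} gives $\|g\|_{BMO^\C}\le C\tau$. Conversely, suppose $f-g$ is bounded on $E$. By Lemma \ref{jn}, the function $f/\tau$ satisfies \eqref{exp} with some $K$ whenever $\tau>\|g\|_{BMO^\C}/c_0$. Finally, the function equal to $f$ on $E$ and to $g$ elsewhere differs from $g$ by a bounded function, so it is the desired extension.
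\end{proof}

To pair with arbitrary measures we need a version without exceptional sets.

\begin{lemma}\label{finite}
Let $\C=\hb$ and let $g\in C_c^\infty$ satisfy $\|g\|_{BMO^\beta}\le1$. There are signs $\e_Q$, only finitely many of them nonzero, which satisfy \eqref{carleson} with constant $6^n\Lambda$ and
\[
\sup_{\rn}\Big|c_0g-a\sum_Q\e_Q\varphi_Q\Big|\le C(n,\beta).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{jn}, $f=c_0g$ satisfies \eqref{hyp} with $E=\rn$ and $K'=K'(n,\beta)$. Since $A>0$, we have $\Phi^\pm(0,Q)\le e^{\|f\|_\infty}H(\supp f)$. Hence $v_{j_0}=0$ is admissible when $r=2^{-j_0}$ is large. We may also assume $\supp f\subset(-r,r)^n$.

Apply Proposition \ref{construction}. By (2), a cube of generation $j$ with nonzero sign meets $\supp f\cup\supp v_{j-1}$. By induction, all such cubes lie in $[-3r,3r)^n$, which is a union of $6^n$ cubes of $\D_{j_0}$. Thus (3) gives \eqref{carleson} for every $R$, with constant $6^n\Lambda$.

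Stop at a generation $J$ on whose cubes $f$ oscillates by at most $1$. By \eqref{unsaturated}, for each sign $\theta$, every $Q\in\D_J$ contains a point where $\theta(f-v_J)<A$. Therefore $|f-v_J|\le A+1+L\sqrt n$ everywhere.
\end{proof}

\section{The Morrey-Sobolev Decomposition for Hausdorff Contents}\label{sec-structure}

In this section and the next, $\C=\hb$ with $0<\beta<n$, and $s=n-\beta$.

\begin{proof}[Proof of Theorem \ref{structure}]
(i) If $\|f\|_{BMO^\beta}=0$, then $f$ is q.e.\ constant, so we may assume $\|f\|_{BMO^\beta}=1$. By Lemma \ref{jn}, Theorem \ref{converse} applies to $c_0f$. In view of Lemma \ref{sums}, it remains to show that a $\Lambda$-Carleson sum $u$ satisfies $\|u\|_{\W^s}\le C$.

Given a cube $R$, use \eqref{split} with $2^{-j}\approx\ell(R)$. The bounds on the derivatives of $u_j$ show that its oscillation on $R$ is at most $C$ and that $[u_j]_{s,R}\le C\ell(R)^\beta$. Among the remaining terms, only cubes within distance $C\ell(R)$ of $R$ contribute. For these, scaling gives
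\[
[\varphi_Q]_{s,R}\le C\ell(Q)^\beta,\qquad\|\varphi_Q\|_{L^1}\le C\ell(R)^s\ell(Q)^\beta.
\]
By \eqref{carleson}, the series converges absolutely in $L^1_{loc}$, and in $W^{s,1}_{loc}$ if $s$ is an integer. Summing, we get $[u]_{s,R}\le C\ell(R)^\beta$ and $\int_R|u-u_j|\dd x\le C|R|$, as required.

(ii) Let $\|u\|_{\W^s}\le1$, and write $u_R$ for the Lebesgue mean of $u$ over $R$.

Suppose first that $s$ is an integer. Choose smooth $w_j\to u$ such that $\sum_j\|w_{j+1}-w_j\|_{W^{s,1}(R)}<\infty$ for every cube $R$. By \eqref{mazya}, applied after multiplication by a cutoff, and by countable sublinearity, the $w_j$ converge q.e.\ to a representative $\tilde u$ of $u$. Moreover $\int_R|w_j-\tilde u|\dd H\to0$ for every $R$. Apply \eqref{mazya} to $\zeta(w_j-u_{2R})$, where $\zeta$ is a standard cutoff for $R$ in $2R$, and let $j\to\infty$. The interpolation inequality for intermediate derivatives gives
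\[
\int_R|\tilde u-u_{2R}|\dd H\le C\ell(R)^{-s}\int_{2R}|u-u_{2R}|\dd x+C\int_{2R}|D^su|\dd x\le C\ell(R)^\beta.
\]

Now suppose that $s$ is not an integer. We use a standard smoothing operator from the theory of Besov spaces. Fix $\rho\in C_c^\infty(B(0,1))$, even and nonnegative with integral one. Put $\rho_j=2^{jn}\rho(2^j\cdot)$ and
\[
\mathcal A_ju(x)=u(x)-(-1)^m\int\Delta_h^mu(x)\rho_j(h)\dd h.
\]
The term $u(x)$ cancels. Hence $\mathcal A_j$ is convolution with the dilate to scale $2^{-j}$ of a fixed function in $C_c^\infty(B(0,m))$ of integral one. The functions $w_j=\mathcal A_j^2u$ tend to $u$ almost everywhere, and
\[
w_{j+1}-w_j=(\mathcal A_{j+1}+\mathcal A_j)(\mathcal A_{j+1}-\mathcal A_j)u.
\]
Thus, for $P\in\D_j$,
\[
\sup_P|w_{j+1}-w_j|\le C2^{2jn}\int_{(2m+1)P}\int_{|h|<2^{-j}}|\Delta_h^mu(x)|\dd h\dd x.
\]
Let $2^{-k}\le\ell(R)<2^{1-k}$ and $R^*=(2m+3)R$. Multiply the last inequality by $\C(P)$, and sum over the cubes $P$ meeting $R$ and over $j\ge k$. This yields
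\begin{align*}
\sum_{j\ge k}\int_R|w_{j+1}-w_j|\dd H&\le C\sum_{j\ge k}2^{j(n+s)}\int_{R^*}\int_{|h|<2^{-j}}|\Delta_h^mu(x)|\dd h\dd x\\
&\le C[u]_{s,R^*}\le C\ell(R)^\beta.
\end{align*}
So $\tilde u=\lim w_j$ exists q.e.\ and $\int_R|\tilde u-w_k|\dd H\le C\ell(R)^\beta$. Since $|w_k-u_R|\le C\|u\|_{BMO}$ on $R$, the proof is complete.
\end{proof}

\section{Maximal Functions, Atoms, and Duality}\label{sec-hardy}

We first show that the maximal function controls the pairing with a Carleson sum.

\begin{lemma}\label{pairing}
If the signs $\e_Q$ satisfy \eqref{carleson} and $\mu$ is a finite signed measure, then
\[
\sum_Q|\e_Q|\Big|\int\varphi_Q\dd\mu\Big|\le C(n,\beta,\Lambda)\int_{\rn}\N\mu\dd\hb.
\]
\end{lemma}

\begin{proof}
With $T=\ell(Q)^2$, repeated integration by parts in $t$ gives
\[
\varphi_Q=\sum_{i=0}^{n-1}\frac{T^i}{i!}e^{T\Delta}(-\Delta)^i\varphi_Q+\int_0^T\frac{t^{n-1}}{(n-1)!}e^{t\Delta}(-\Delta)^n\varphi_Q\dd t.
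\]
Integrate against $\mu$ and move the heat operators onto $\mu$. We have $|e^{t\Delta}\mu|\le t^{-s/2}\N\mu$ and $|\Delta^i\varphi_Q|\le CT^{-i}\chi_{3Q}$. As $n>s/2$, it follows that
\[
\Big|\int\varphi_Q\dd\mu\Big|\le C\ell(Q)^{-s}\int_{3Q}\N\mu\dd x.
\]
By \eqref{adams}, it suffices to prove that $\sigma=\sum_Q|\e_Q|\ell(Q)^{-s}\chi_{3Q}\dd x$ satisfies $\|\sigma\|_\beta\le C$. In a ball of radius $r$, the cubes with $\ell(Q)>r$ contribute at most $Cr^n\sum_{2^{-j}>r}2^{js}\le Cr^\beta$, because $s>0$. Each smaller cube contributes at most $3^n|\e_Q|\ell(Q)^\beta$, and only if it lies within distance $Cr$ of the ball. These contributions add up to at most $Cr^\beta$ by \eqref{carleson}.
\end{proof}

Next we recover the mean oscillation from atoms. Let $\mathcal K$ be the set of all sums $\sum_Q\mu_Q$ as in Theorem \ref{hardy}(iv) with $\sum_Q\ell(Q)^\beta\|\mu_Q\|_\beta\le1$. Let $\mathcal K_0\subset\mathcal K$ consist of the sums with a single term. Since $|\mu_Q|(\rn)\le C\ell(Q)^\beta\|\mu_Q\|_\beta$, these series converge in total variation, and $\mathcal K$ is bounded.

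\begin{lemma}\label{atoms}
The set $\mathcal K$ is convex, symmetric and weak-star compact. For every continuous function $g$,
\[
\|g\|_{BMO^\beta}\le C\sup_{\nu\in\mathcal K_0}\int g\dd\nu.
\]
\end{lemma}

\begin{proof}
Convexity and symmetry are clear. For compactness we follow an argument of Coifman and Weiss \cite{CW}. The weak-star topology is metrizable on bounded sets, so consider a sequence $\sum_Q\mu_Q^i$ in $\mathcal K$. Pass to a subsequence along which each $\mu_Q^i$ has a weak-star limit $\mu_Q$. By lower semicontinuity, $\sum_Q\mu_Q\in\mathcal K$. For $g\in C_c^\infty$, cancellation and the growth condition give
\[
\Big|\int g\dd\mu_Q^i\Big|\le C_g\min\{\ell(Q),\ell(Q)^{-\beta}\}\,\ell(Q)^\beta\|\mu_Q^i\|_\beta,
\]
and the integral vanishes unless $\overline{3Q}$ meets $\supp g$. Thus, uniformly in $i$, the cubes outside a suitable finite family contribute arbitrarily little. It follows that $\sum_Q\mu_Q^i\to\sum_Q\mu_Q$ weak-star.

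Given a cube $R$, choose $Q\in\D$ meeting $R$ with $\ell(R)<\ell(Q)\le2\ell(R)$. Then $R$ lies in the interior $U$ of $3Q$. Let $g_U$ be the Lebesgue mean of $g$ over $U$. For $\sigma\ge0$ with $\|\sigma\|_\beta\le1$, put
\[
\nu=\operatorname{sgn}(g-g_U)\chi_U\,\sigma-\gamma\chi_U\dd x,
\]
where $\gamma$ is chosen so that $\nu(\rn)=0$. Then $|\gamma|\le C\ell(Q)^{-s}$, so $\|\nu\|_\beta\le C$, and
\[
\int g\dd\nu=\int_U|g-g_U|\dd\sigma.
\]
Take the supremum over $\sigma$ and use \eqref{adams}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hardy}]
We prove that (i)$\,\lesssim\,$(iv)$\,\lesssim\,$(iii)$\,\lesssim\,$(ii)$\,\lesssim\,$(i).

A measure $\mu_Q$ as in (iv) satisfies $\N\mu_Q\le C\|\mu_Q\|_\beta$, so it is $C\ell(Q)^\beta\|\mu_Q\|_\beta$ times a $\beta$-atom. This gives the first inequality.

If (iii) is at most $1$, Lemma \ref{atoms} gives $\int g\dd\mu\le C\sup_{\nu\in\mathcal K}\int g\dd\nu$ for all $g\in C_c^\infty$. By density the same holds on $C_0(\rn)$. The Hahn-Banach theorem then shows that $\mu\in C\mathcal K$, which is the second inequality.

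For the third, let $g\in C_c^\infty$ with $\|g\|_{BMO^\beta}\le1$. Lemmas \ref{finite} and \ref{pairing} give
\[
c_0\Big|\int g\dd\mu\Big|\le C|\mu|(\rn)+a\sum_Q|\e_Q|\Big|\int\varphi_Q\dd\mu\Big|\le C|\mu|(\rn)+C\int_{\rn}\N\mu\dd\hb.
\]

For the fourth, $|\mu|(\rn)\le\|\mu\|_{DS_\beta}$ by definition. Moreover, \cite[Theorem C]{SS} states that $\int\N\mu\dd\sigma\le C\|\mu\|_{DS_\beta}$ whenever $\sigma\ge0$ and $\|\sigma\|_\beta\le1$. It remains to apply \eqref{adams}.

We turn to duality. Since $\|g\|_{BMO^\beta}\le\|g\|_\infty$, a functional on $C_c^\infty$ which is bounded for the $BMO^\beta$ norm is a finite measure. The first duality statement is therefore the equivalence of (i) and (iii).

For the second, let $f$ be measurable with $\|f\|_{BMO^\beta}\le1$. By Lemma \ref{jn} and Theorem \ref{converse}, $c_0f=b+au$ almost everywhere, where $\|b\|_\infty\le C$ and $u$ is a $\Lambda$-Carleson sum. If $g\in C_c^\infty$ has mean zero, then $\int ug\dd x=\sum_Q\e_Q\int\varphi_Qg\dd x$. Lemma \ref{pairing} and the equivalence of (i) and (ii) give $|\int fg\dd x|\le C\|g\|_{DS_\beta}$.

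Conversely, let $T$ be a functional of norm at most one on the test functions of mean zero. If such a function $g$ is supported in a cube $Q$, then $\|g\|_{DS_\beta}\le C|Q|\|g\|_\infty$. Hence $T$ extends to a distribution. Put $f_j=T*\rho_j$, with $\rho_j$ as in Section \ref{sec-structure}. The quantity (iii) is translation invariant and does not increase under convolution with $\rho_j$. So, for $\nu\in\mathcal K_0$,
\[
\int f_j\dd\nu=T(\nu*\rho_j)\le C.
\]
By Lemma \ref{atoms}, $\|f_j\|_{BMO^\beta}\le C$. Modulo constants we can therefore write $f_j=b_j+C'u^{(j)}$. Here $C'$ is fixed, $\|b_j\|_\infty\le C$, and $u^{(j)}$ is a $\Lambda$-Carleson sum with $c=0$.

Pass to a subsequence along which $b_j\to b$ weak-star in $L^\infty$ and every sign stabilizes. By \eqref{carleson}, the cubes of side less than $\delta$ contribute $O(\delta^s)$ to the $L^1$ norm of $u^{(j)}$ on any fixed ball. Hence $u^{(j)}$ converges in $L^1_{loc}$ to a $\Lambda$-Carleson sum $u$. Take a bounded representative of $b$. The function $f=b+C'u$ represents $T$, and $\|f\|_{BMO^\beta}\le C$ by Lemma \ref{sums}.
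\end{proof}

\section{Necessity of the Packing Assumption}\label{sec-necessity}

\begin{proof}[Proof of Theorem \ref{necessity}]
By translation invariance and subadditivity, \eqref{doubling} holds with $D=3^n$, and
\begin{equation}\label{volume}
\frac{|P|}{|P'|}\le\frac{\C(P)}{\C(P')}\quad\text{for dyadic cubes }P\subset P'.
\end{equation}
Sufficiency of \eqref{P} is thus Theorem \ref{converse}. Assume now that $\C$ has the property stated there.

\emph{Step 1. Small capacity implies small content.} Let $G\subset Q\in\D$ be a nonempty finite union of dyadic cubes, and write $\C(G)=\delta\,\C(Q)$. We claim that
\begin{equation}\label{power}
H(G)\le C\delta^{1/C}\C(Q).
\end{equation}
Let $E=G\cup(\rn\setminus3Q)$ and $f=\log(1/\delta)\chi_G$. If a cube $R$ meets at most one of the two parts of $E$, then $f$ is constant on $E\cap R$. If it meets both, then $\ell(R)\ge\ell(Q)$, and
\[
\int_{E\cap R}e^f\dd\C\le\C(R)+\delta^{-1}\C(G)\le2\C(R).
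\]
So \eqref{exp} holds with $K=2$. We obtain a $\Lambda$-Carleson sum $u$ and a set $Z$ with $\C(Z)=0$ such that $|f-au|\le C$ on $E\setminus Z$.

Apply Lemma \ref{sums} on $5Q$. On the set $5Q\setminus(3Q\cup Z)$, whose content is at least $\C(Q)$, we have $|u|\le C$. Hence the constant $c$ of that lemma satisfies $|c|\le C$. Since $au\ge\log(1/\delta)-C$ on $G\setminus Z$, we get \eqref{power} for $G\setminus Z$. Now every dyadic cube $P$ satisfies $H(P\setminus Z)\ge\C(P\setminus Z)=\C(P)$. Starting from a generation fine enough to resolve $G$, repeated use of Lemma \ref{content}(i) gives $H(G\setminus Z)=H(G)$. This proves the claim.

\emph{Step 2. A linear bound for finite unions.} Let $F\subset Q_0\in\D$ be a nonempty union of cubes of $\D_J$, and put $h=H(F)$. We show that $h\le C\,\C(F)$. Translating $F$ and $Q_0$ together changes neither side, so assume $Q_0=[0,r)^n$, and let $Q_1=[0,2r)^n$. In this step, $P$ denotes a dyadic cube of generation at most $J$.

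There is a measure $\sigma$ on $F$ of mass $h$ with $\sigma(P)\le\C(P)$ for all $P$. To construct it, divide the mass $h$ successively among children, keeping $\sigma(P)\le H(F\cap P)$, and spread it uniformly on the cubes of $\D_J$. Let $N=\lceil\C(Q_0)/h\rceil$, so that
\[
\C(Q_0)\le Nh\le2\C(Q_0).
\]
Choose $y_1,\dots,y_N$ independently and uniformly in $Q_0\cap2^{-J}\mathbb Z^n$. Let $\sigma_i$ be the translate of $\sigma$ by $y_i$, and let $G=\bigcup_i(F+y_i)\subset Q_1$. Note that $\sigma_i(P)\le2^n\C(P)$.

Let $B_i$ be the union of the cubes $P\subset Q_1$ with $\sum_{k\ne i}\sigma_k(P)>2^{n+2}\C(P)$. Summing over the maximal such cubes and using \eqref{volume}, we find $|B_i|\le\frac12|Q_0|$. The set $B_i$ is a union of cubes of $\D_J$ and is independent of $y_i$. Hence, for each $x\in F$, the probability that $x+y_i\in B_i$ is at most $\frac12$. We may therefore fix the $y_i$ so that
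\[
\nu=\sum_i\sigma_i|_{Q_1\setminus B_i}\quad\text{has mass at least}\quad\tfrac12Nh\ge\tfrac12\C(Q_0).
\]
If $P\subset Q_1$ and $\nu(P)>0$, then $P\not\subset B_i$ for some $i$. It follows that $\nu(P)\le(2^{n+2}+2^n)\C(P)$. Lemma \ref{content}(i), used upwards from generation $J$, now gives
\[
H(G)\ge\frac{\nu(Q_1)}{5\cdot2^n}\ge c(n)\,\C(Q_1).
\]
By \eqref{power}, $\C(G)\ge\delta_0\C(Q_1)$ for some $\delta_0>0$ independent of $F$. Since $\C(G)\le N\C(F)$, we conclude that $\C(F)\ge\frac12\delta_0h$.

\emph{Step 3. General sets.} Let $U$ be open and $Q\in\D$. Let $F_J$ be the union of the cubes of $\D_J$ contained in $U\cap Q$, and put $m(P)=\lim_JH(F_J\cap P)$ for dyadic $P\subset Q$. The function $m$ satisfies the recursion of Lemma \ref{content}(i), and $m(P)=\C(P)$ when $P\subset U$. So the maximal cubes $P_i\subset Q$ with $m(P_i)=\C(P_i)$ cover $U\cap Q$. On their proper ancestors in $Q$, the function $m$ is additive over children. By Step 2,
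\[
H(U\cap Q)\le\sum_i\C(P_i)\le m(Q)\le C\,\C(U).
\]
Every bounded set lies in a union of $2^n$ dyadic cubes, so \eqref{P} follows from the outer regularity of $\C$.
\end{proof}

\end{document}
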